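\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsthm, amssymb, amsmath}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{corollary}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\def \F {\mathbb F}
\def \bfc {{\mathbf c}}
\def \sgn {\operatorname{sgn}}
\def \tr {\operatorname{tr}}

\begin{document}

\title[Short intervals by point counting]{A point-counting proof of square-root cancellation over short intervals in function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We give a short proof of Sawin's estimates for the divisor, M\"obius and von Mangoldt functions in short intervals of $\F_q[T]$, in every characteristic and with no loss in the exponents or constants. Vanishing cycles, perverse sheaves and equivariant cohomology are replaced by Chebyshev's inequality for a random linear section, in the spirit of Hooley, and an orbit count. The argument quotes Deligne's estimate for smooth complete intersections and, for the explicit constant, Katz's bound for the degree of a zeta function. \end{abstract}

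\maketitle

\section{Introduction}

This paper concerns sums of arithmetic functions over the monic polynomials in $\F_q[T]$ whose top coefficients are prescribed. Sawin \cite{Sawin} showed that such sums exhibit nearly square-root cancellation when the characteristic is large. Our purpose is to give a simpler proof of his theorem.

Let $p$ be the characteristic of $\F_q$. For $f\in \F_q[T]$ monic and $k \geq 1$, let $d_k(f)$ be the number of ways of writing $f$ as an ordered product of $k$ monic polynomials. The main result is \cite[Theorem 1.1]{Sawin}. (Numbered references to that paper follow the arXiv version.)

\begin{theo}[Corollary \ref{divisor}]\label{divisor-intro} Let $0 \leq h<n$ and $k\geq 1$ be integers, and let $f \in \F_q[T]$ be monic of degree $n$. Then
\begin{multline*} \Biggl| \sum_{\substack{g \in \F_q[T] \\ \deg g<h}} d_k(f+g) - \binom{n+k-1}{k-1} q^h \Biggr| \\ \leq 3\binom{n+k-1}{k-1}(k+2)^{2n-h} q^{\frac12\left(h+\lfloor \frac np\rfloor-\lfloor \frac{n-h}{p}\rfloor+1\right)}. \end{multline*}
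\end{theo}

The exponent of $q$ here exceeds $\frac h2$ by less than $\frac{h}{2p}+1$. The same proof applies to the M\"obius function $\mu$ and the von Mangoldt function $\Lambda$.

\begin{theo}[Corollary \ref{mobius-mangoldt}]\label{mm-intro} For $n,h,f$ as above, both
\[ \Biggl| \sum_{\deg g<h} \mu(f+g) \Biggr| \qquad\textrm{and}\qquad \Biggl| \sum_{\deg g<h} \Lambda(f+g) - q^h \Biggr| \]
are at most $3(n-h+2)^{2n-h} q^{\frac12\left(h+\lfloor \frac np\rfloor-\lfloor \frac{n-h}{p}\rfloor+1\right)}$.
\end{theo}

This is \cite[Theorem 1.2]{Sawin}, with slightly smaller constants. (The main term printed there as $q^n$ should read $q^h$.) We also recover, as Theorem \ref{main}, the finer estimate in which the degrees of the $k$ factors are fixed. The results on moments of $L$-functions in \cite[\S5]{Sawin} are deduced from that estimate by orthogonality of characters, and we do not repeat the deduction.

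\vspace{10pt}

Following Hast and Matei \cite{HM}, Sawin studies the variety $X$ of ordered tuples of roots of the polynomials in the interval. He first shows, using the logarithmic derivative, that $X$ has a small singular locus. He then deforms $X$ to a smooth variety and uses the semiperversity of vanishing cycles to prove that its high-degree cohomology vanishes, adapting Katz's appendix to \cite{Hooley}. Finally he determines the action of $S_n$ on the top cohomology, expresses each arithmetic function as the trace function of a sheaf on $X/S_n$, and applies Deligne's theory of weights. The survey \cite{Survey} describes this method in general.

We keep the first step, in a shortened form, and replace the others by counting. The point is that it suffices to prove an asymptotic formula over large extensions of $\F_q$, with an arbitrary implied constant. Rationality of the zeta function then returns the estimate to $\F_q$, and the constant becomes the degree of that zeta function. Over a large field we are free to make random choices. We cut $X$ by a random affine subspace, of just high enough codimension to miss the singularities. The section is usually smooth, so Deligne's estimate counts its points. Distinct points of $X$ land in the section pairwise independently, so Chebyshev's inequality transfers the count to $X$.

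Two results are quoted, as Theorems \ref{deligne} and \ref{katz}. Their proofs are cohomological, but they are general statements about numbers of points, and the original argument also rests on them or on stronger forms of them. No cohomology appears in the rest of the proof. In particular, we do not reprove the vanishing of individual cohomology groups in \cite[Proposition 2.5]{Sawin}, which the estimates turn out not to need.

The ingredients have the following sources. Lemmas \ref{jacobian} and \ref{singular} are versions of \cite[Lemmas 2.2 and 2.3]{Sawin}, and the rank computation in the first is already in \cite{HM}. The variety to which we apply Katz's bound is the one used in \cite[Proposition 4.3]{Sawin}. Counting tuples of roots on which Frobenius acts by a given permutation is standard; see \cite{CMP, HM}. Taking a second moment over linear sections is Hooley's idea \cite{Hooley}. The closest argument to our Proposition \ref{asymptotic} is that of Matera, P\'erez and Privitelli \cite{MPP}, who combine this idea with an effective Bertini theorem to treat singular projective complete intersections for $q$ large. Our contribution is to show that these tools are enough for Sawin's theorem, for every $q$, and that they are needed only in their crudest, ineffective form.

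One could instead quote an estimate for singular complete intersections from \cite{Hooley, GL, MPP}. This gives the right power of $q$, but it moves the work into those papers, and their constants depend on the degrees $1,\dots,n-h$ of the equations of $X$ and are too large for Theorem \ref{divisor-intro}. In another direction, Wan and Zhang \cite{WZ} have sharpened Katz's bound for complete intersections and thereby improved Sawin's constants. Their bound can be substituted for Theorem \ref{katz} in our proof as well.

\section{Geometric setup}\label{s-geom}

Let $K$ be an algebraic closure of $\F_q$. For the rest of the paper we fix integers $1 \leq m\leq n$ and a tuple $\bfc=(c_1,\dots,c_m)\in \F_q^m$, and we put
\[ h=n-m, \qquad r=\Bigl\lfloor \frac np\Bigr\rfloor-\Bigl\lfloor \frac mp\Bigr\rfloor+1. \]
Thus the exponent of $q$ in the theorems is $(h+r)/2$.

For $a=(a_1,\dots,a_n)$, define the symmetric forms $e_j(a)$ by
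\[ F(u)=\prod_{i=1}^n(1-a_iu)=1+e_1(a)u+\dots+e_n(a)u^n. \]
Let $X\subseteq \mathbb A^n_K$ be defined by $e_j(a)=c_j$ for $1\leq j\leq m$. Let $\overline X\subseteq \mathbb P^n_K$, with coordinates $(a:z)$, be defined by $e_j(a)=c_jz^j$ for $1\leq j \leq m$, and let $D$ be its section by $z=0$. Let $R$ be the closed subset of $\overline X$ on which $a_1,\dots,a_n$ take fewer than $m$ distinct values.

\begin{lemma}\label{jacobian} The schemes $\overline X-R$ and $D-R$ are smooth of pure dimensions $h$ and $h-1$ respectively. \end{lemma}

\begin{proof} By the Jacobian criterion, it is enough to show that the $m\times n$ matrix $(\partial e_j/\partial a_i)$ has rank $m$ away from $R$. Since $\partial F/\partial a_i=-uF/(1-a_iu)$, we have
\[ \sum_{j=1}^m \frac{\partial e_j}{\partial a_i}u^{j-1}\equiv -F(u)\,(1+a_iu+\dots+a_i^{m-1}u^{m-1}) \pmod{u^m}. \]
Multiplication by $-F$ is invertible on $K[u]/u^m$. So the matrix has the same rank as the Vandermonde matrix $(a_i^{j-1})$, and this rank is $m$ when the $a_i$ take at least $m$ values. \end{proof}

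\begin{lemma}\label{singular} We have $\dim R<r$. \end{lemma}

\begin{proof} Consider the form $z$ together with the forms $e_j$ for which $m<j\leq n$ and $p\mid j$. There are $r$ of these. Any $r$ forms have a common zero on a projective variety of dimension at least $r$, so it suffices to show that these have no common zero on $R$.

Suppose that $(a:0)$ is one. Then $e_j(a)=0$ whenever $j\leq m$ or $p\mid j$. In particular $F\equiv 1 \pmod{u^{m+1}}$, so
\[ -\frac{uF'(u)}{F(u)}=\sum_{j\geq 1}(a_1^j+\dots+a_n^j)u^j \]
is divisible by $u^{m+1}$. Let $b_1,\dots,b_t$ be the distinct nonzero values of the $a_i$, with multiplicities $\nu_1,\dots,\nu_t$. As $t<m$, we get $\sum_i \nu_ib_i^j=0$ for $1\leq j\leq t$. The matrix $(b_i^j)$ is invertible, so every $\nu_i$ is divisible by $p$. Hence $F$ is a polynomial in $u^p$. Since $e_j(a)=0$ for $p\mid j$, this forces $F=1$. Thus $a=0$, and $(a:0)$ is not a point of $\mathbb P^n$. \end{proof}

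For an $r$-tuple $\lambda$ of linear forms in $(a,z)$ over $K$, let $L_\lambda\subseteq \mathbb P^n_K$ be their common zero locus. The next lemma is a case of Bertini's theorem, and we recall the proof.

\begin{lemma}\label{bertini} Suppose that $r<h$. There is a nonzero polynomial $\Delta$ over $K$, in the $r(n+1)$ coefficients of $\lambda$, such that if $\Delta(\lambda)\neq 0$ then $\overline X\cap L_\lambda$ and $D\cap L_\lambda$ are smooth complete intersections of dimensions $h-r$ and $h-r-1$. \end{lemma}

\begin{proof} Vanishing at a given point imposes $r$ independent linear conditions on $\lambda$. By Lemma \ref{singular}, the $\lambda$ for which $L_\lambda$ meets $R$ are therefore not Zariski dense.

Let $Y$ be $\overline X-R$ or $D-R$. By Lemma \ref{jacobian} it is smooth of dimension $d\geq r$. As $\lambda$ ranges over the tuples vanishing at a point $y\in Y$, its differential on the tangent space of $Y$ at $y$ ranges linearly over all $r\times d$ matrices. Those of rank less than $r$ have codimension $d-r+1$. So the pairs $(y,\lambda)$ at which the intersection is not transverse form a set of dimension at most
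\[ d+r(n+1)-r-(d-r+1)=r(n+1)-1, \]
and the $\lambda$ that occur in such pairs are not dense either. Take any nonzero $\Delta$ vanishing on these three sets of $\lambda$. \end{proof}

\section{Factorization functions}\label{s-ff}

We now express the sums of interest as counts of points of $X$. Let $\mathcal I_{\bfc}$ be the set of the $q^h$ polynomials in $\F_q[T]$ of the form
\[ T^n+c_1T^{n-1}+\dots+c_mT^{n-m}+(\textrm{terms of lower degree}). \]
Since $\prod_i(T-a_i)=T^n+e_1(a)T^{n-1}+\dots+e_n(a)$, the points of $X(K)$ are the ordered tuples of roots of the polynomials of this form over $K$.

\begin{defi} For $Q$ a power of $q$ and $\sigma\in S_n$, let
\[ A_Q(\sigma)=\{a\in K^n \mid a_i^Q=a_{\sigma(i)} \textrm{ for all } i\}, \qquad N_Q(\sigma)=|X(K)\cap A_Q(\sigma)|. \]
\end{defi}

If $a\in A_Q(\sigma)$ then $\prod_i(T-a_i)$ has coefficients in $\F_Q$, so we have the trivial bound
\begin{equation}\label{trivial} 0\leq N_Q(\sigma)\leq n!\,Q^h. \end{equation}
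After a linear change of variables, $N_Q(\sigma)$ is an ordinary count of rational points.

\begin{lemma}\label{twist} Given $Q$ and $\sigma$, there is $M\in GL_n(K)$ such that the forms $e_j(Mx)$ have coefficients in $\F_Q$, and $M\F_{Q^s}^n=A_{Q^s}(\sigma^s)$ for all $s\geq 1$. \end{lemma}

\begin{proof} We take $M$ to have one diagonal block for each cycle of $\sigma$. For a cycle $(i,\sigma(i),\dots,\sigma^{l-1}(i))$, choose $\theta\in K$ of degree $l$ over $\F_Q$, and let row $\sigma^t(i)$ of the block be $(1,\theta^{Q^t},\dots,\theta^{(l-1)Q^t})$. The blocks are invertible Vandermonde matrices.

Raising the entries of $M$ to the $Q$th power turns row $i$ into row $\sigma(i)$. As $e_j$ is symmetric with coefficients in $\F_p$, this fixes the coefficients of $e_j(Mx)$. Also, if $a=Mx$ and $x'=(x_1^{Q^s},\dots,x_n^{Q^s})$, then $a_i^{Q^s}=(Mx')_{\sigma^s(i)}$. So $a\in A_{Q^s}(\sigma^s)$ if and only if $x'=x$. \end{proof}

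Let $n_1,\dots,n_k\geq 0$ be integers with sum $n$. Let $d_k^{(n_1,\dots,n_k)}(f)$ count the factorizations $f=g_1\cdots g_k$ with $g_i$ monic of degree $n_i$. Let $V$ be the variety over $\F_q$ of tuples $(g_1,\dots,g_k)$ of monic polynomials of these degrees whose product begins with $T^n+c_1T^{n-1}+\dots+c_mT^{n-m}$. In terms of the coefficients of the $g_i$, it is defined in $\mathbb A^n$ by $m$ equations of degree at most $k$, and
\begin{equation}\label{V-count} |V(\F_q)|=\sum_{f\in\mathcal I_{\bfc}} d_k^{(n_1,\dots,n_k)}(f). \end{equation}

\begin{lemma}\label{fac-div} Let $H=S_{n_1}\times\dots\times S_{n_k}\subseteq S_n$. For every power $Q$ of $q$,
\[ |V(\F_Q)|=\frac1{|H|}\sum_{\sigma\in H}N_Q(\sigma). \]
\end{lemma}

\begin{proof} Split the coordinates of $a\in X(K)$ into blocks of sizes $n_1,\dots,n_k$, and let $g_i$ be the monic polynomial whose roots form the $i$th block. This identifies $V(K)$ with the set of $H$-orbits in $X(K)$. There is a $\sigma\in H$ with $a\in A_Q(\sigma)$ exactly when every $g_i$ lies in $\F_Q[T]$, and in that case these $\sigma$ form a coset of the stabilizer of $a$. Hence each point of $V(\F_Q)$ accounts for exactly $|H|$ pairs $(\sigma,a)$ with $a \in A_Q(\sigma)$. \end{proof}

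\begin{lemma}\label{fac-mm} Let $\tau\in S_n$ be an $n$-cycle. Then
\[ \sum_{f\in\mathcal I_{\bfc}}\Lambda(f)=N_q(\tau), \qquad \sum_{f\in\mathcal I_{\bfc}}\mu(f)=\frac{(-1)^n}{n!}\sum_{\sigma\in S_n}\sgn(\sigma)N_q(\sigma). \]
\end{lemma}

\begin{proof} The map $a\mapsto a_1$ is a bijection from $A_q(\tau)$ to $\F_{q^n}$, and $\prod_i(T-a_i)=P^{n/\deg P}$ where $P$ is the minimal polynomial of $a_1$. So each monic $f$ of degree $n$ arises from exactly $\Lambda(f)$ points of $A_q(\tau)$.

For the second identity, fix $f\in\mathcal I_{\bfc}$ and an ordering $a$ of its roots. The $\sigma$ with $a\in A_q(\sigma)$ form a coset of the stabilizer of $a$. If $f$ is not squarefree, the stabilizer contains a transposition, so their signs sum to zero. If $f$ is a product of $t$ distinct primes, there are $n!$ orderings $a$, and each has a single $\sigma$. This $\sigma$ has $t$ cycles, so its sign is $(-1)^{n-t}=(-1)^n\mu(f)$. \end{proof}

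\section{Proofs of the main theorems}

We use the following two results.

\begin{theo}[Deligne {\cite[Th\'eor\`eme 8.1]{Deligne}}]\label{deligne} Let $Y\subseteq\mathbb P^n$ be a smooth complete intersection of dimension $d\geq 0$ over $\F_Q$. Then
\[ |Y(\F_Q)|=1+Q+\dots+Q^d+O(Q^{d/2}), \]
with an implied constant depending only on $n$ and the degrees of the equations. \end{theo}

\begin{theo}[Katz {\cite[Theorem 12]{Katz}}]\label{katz} Let $W\subseteq\mathbb A^n$ be defined over $\F_q$ by $m$ equations of degree at most $k$. There are integers $\gamma_\alpha$, indexed by $\alpha\in\mathbb C^\times$, with $\sum_\alpha|\gamma_\alpha|\leq 3(k+2)^{n+m}$ and
\[ |W(\F_{q^s})|=\sum_\alpha\gamma_\alpha\alpha^s \qquad\textrm{for all } s\geq 1. \]
\end{theo}

In other words, the zeta function of $W$ has at most $3(k+2)^{n+m}$ zeros and poles. Katz states his bound for the sum of the compactly supported Betti numbers, and the form above follows by the Grothendieck--Lefschetz trace formula. It asserts nothing about the sizes of the $\alpha$.

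We first prove an asymptotic formula with an unspecified constant.

\begin{prop}\label{asymptotic} For all powers $Q$ of $q$ and all $\sigma\in S_n$,
\[ N_Q(\sigma)=Q^h+O\bigl(Q^{(h+r)/2}\bigr), \]
with an implied constant independent of $Q$ and $\sigma$. \end{prop}

\begin{proof} If $r\geq h$, this follows from \eqref{trivial}. So suppose that $r<h$, and fix $\Delta$ as in Lemma \ref{bertini}. It does not depend on $Q$ or $\sigma$, so by \eqref{trivial} again we may assume that $Q\geq 2\deg\Delta$. Take $M$ as in Lemma \ref{twist}. Then $N=N_Q(\sigma)$ is the cardinality of
\[ S=\{x\in\F_Q^n \mid e_j(Mx)=c_j \textrm{ for } 1\leq j\leq m\}. \]

Choose an affine map $\ell(x)=Bx+b$ from $\F_Q^n$ to $\F_Q^r$ uniformly at random, and let $N_\ell$ be the number of zeros of $\ell$ in $S$. For $x\neq y$, the pair $(\ell(x),\ell(y))$ is uniformly distributed in $\F_Q^{2r}$. So $N_\ell$ is a sum of $N$ pairwise independent indicator variables of mean $Q^{-r}$. It has mean $NQ^{-r}$ and variance at most $NQ^{-r}$. By Chebyshev's inequality,
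\begin{equation}\label{chebyshev} |N-Q^rN_\ell|\leq 2\sqrt{Q^rN} \end{equation}
with probability at least $3/4$.

In the coordinates $a=Mx$, the homogenization of $\ell$ is $\lambda=BM^{-1}a+bz$. Since $M$ is invertible, $\Delta(\lambda)$ is a nonzero polynomial over $K$ of degree $\deg\Delta$ in the entries of $B$ and $b$. These entries are independent and uniform in $\F_Q$, so by the Schwartz--Zippel lemma $\Delta(\lambda)=0$ with probability at most $\deg\Delta/Q\leq 1/2$. We can therefore fix an $\ell$ for which \eqref{chebyshev} holds and $\Delta(\lambda)\neq 0$.

In the coordinates $(x:z)$, the smooth complete intersections $\overline X\cap L_\lambda$ and $D\cap L_\lambda$ are given by equations over $\F_Q$, and $N_\ell$ is the difference of their numbers of $\F_Q$-points. Their dimensions are $h-r$ and $h-r-1$, so Theorem \ref{deligne} gives
\[ N_\ell=Q^{h-r}+O\bigl(Q^{(h-r)/2}\bigr). \]
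Substituting this in \eqref{chebyshev}, and bounding the right side of \eqref{chebyshev} by \eqref{trivial}, we obtain $N=Q^h+O(Q^{(h+r)/2})$. \end{proof}

The constant is removed by the classical device of locating the poles of a generating function.

\begin{lemma}\label{descent} Let $W$ be as in Theorem \ref{katz}, and let $\rho>0$. If $|W(\F_{q^s})|=q^{sh}+O(\rho^s)$ for $s\geq 1$, then
\[ \bigl||W(\F_q)|-q^h\bigr|\leq 3(k+2)^{n+m}\rho. \]
\end{lemma}

\begin{proof} The series
\[ \sum_{s\geq 1}\bigl(|W(\F_{q^s})|-q^{sh}\bigr)y^s=\sum_\alpha\frac{\gamma_\alpha\alpha y}{1-\alpha y}-\frac{q^hy}{1-q^hy} \]
converges for $|y|<1/\rho$, so the right side has no pole in this disc. Hence $\gamma_\alpha=0$ whenever $|\alpha|>\rho$, except that $\gamma_{q^h}=1$ if $q^h>\rho$. If $q^h>\rho$, it follows that $|W(\F_q)|-q^h=\sum_{|\alpha|\leq\rho}\gamma_\alpha\alpha$, which gives the bound. If $q^h\leq\rho$, then both $|W(\F_q)|$ and $q^h$ lie between $0$ and $3(k+2)^{n+m}\rho$. \end{proof}

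\begin{theo}\label{main} For integers $n_1,\dots,n_k\geq 0$ with sum $n$,
\[ \Biggl|\sum_{f\in\mathcal I_{\bfc}}d_k^{(n_1,\dots,n_k)}(f)-q^h\Biggr|\leq 3(k+2)^{n+m}q^{(h+r)/2}. \]
\end{theo}

\begin{proof} By Lemma \ref{fac-div} and Proposition \ref{asymptotic}, $|V(\F_Q)|=Q^h+O(Q^{(h+r)/2})$ for all powers $Q$ of $q$. Apply Lemma \ref{descent} with $W=V$ and $\rho=q^{(h+r)/2}$, and use \eqref{V-count}. \end{proof}

This is \cite[Theorem 4.5]{Sawin}. (That statement also allows $m=0$, where the left side is zero.)

\begin{corollary}\label{divisor} For every $k \geq 1$,
\[ \Biggl|\sum_{f\in\mathcal I_{\bfc}}d_k(f)-\binom{n+k-1}{k-1}q^h\Biggr|\leq 3\binom{n+k-1}{k-1}(k+2)^{n+m}q^{(h+r)/2}. \]
\end{corollary}

\begin{proof} Add up Theorem \ref{main} over the $\binom{n+k-1}{k-1}$ choices of $(n_1,\dots,n_k)$. \end{proof}

\begin{corollary}\label{mobius-mangoldt} Each of the quantities
\[ \max_{\sigma\in S_n}|N_q(\sigma)-q^h|, \qquad \Biggl|\sum_{f\in\mathcal I_{\bfc}}\Lambda(f)-q^h\Biggr|, \qquad \Biggl|\sum_{f\in\mathcal I_{\bfc}}\mu(f)\Biggr| \]
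is at most $3(m+2)^{n+m}q^{(h+r)/2}$. \end{corollary}

\begin{proof} Given $\sigma$, take $M$ as in Lemma \ref{twist} with $Q=q$. The $m$ equations $e_j(Mx)=c_j$ have degree at most $m$ and define a variety $W$ over $\F_q$ with $|W(\F_{q^s})|=N_{q^s}(\sigma^s)$. Proposition \ref{asymptotic} and Lemma \ref{descent} then bound the first quantity. The other two bounds follow from Lemma \ref{fac-mm}. For $\mu$, the main terms cancel because $\sum_\sigma\sgn(\sigma)=0$ when $n\geq 2$, and the case $n=1$ is trivial. \end{proof}

To obtain Theorems \ref{divisor-intro} and \ref{mm-intro}, take $m=n-h$ and let $c_j$ be the coefficient of $T^{n-j}$ in $f$. Then $\mathcal I_{\bfc}=\{f+g\mid\deg g<h\}$ and $n+m=2n-h$.

\begin{remark} To a representation $\pi$ of $S_n$, \cite[Definition 3.1]{Sawin} attaches a factorization function $F_\pi$, defined as a trace of Frobenius on a space of $S_n$-invariants. Writing the projection onto the invariants as an average over $S_n$ gives
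\[ \sum_{f\in\mathcal I_{\bfc}}F_\pi(f)=\frac1{n!}\sum_{\sigma\in S_n}\tr(\sigma,\pi)N_q(\sigma). \]
If $\pi$ is irreducible, the mean of $|\tr(\sigma,\pi)|$ is at most $1$ by Cauchy--Schwarz. So the bound of Corollary \ref{mobius-mangoldt} holds for this sum too, with main term $q^h\dim\pi^{S_n}$. \end{remark}

\begin{thebibliography}{99}

\bibitem{CMP} E. Cesaratto, G. Matera and M. P\'erez, \emph{The distribution of factorization patterns on linear families of polynomials over a finite field}, Combinatorica \textbf{37} (2017); arXiv:1408.7014.

\bibitem{Deligne} P. Deligne, \emph{La conjecture de Weil. I}, Publ. Math. IH\'ES \textbf{43} (1974), 273--307.

\bibitem{GL} S. R. Ghorpade and G. Lachaud, \emph{\'Etale cohomology, Lefschetz theorems and number of points of singular varieties over finite fields}, Mosc. Math. J. \textbf{2} (2002), 589--631.

\bibitem{HM} D. Hast and V. Matei, \emph{Higher moments of arithmetic functions in short intervals: a geometric perspective}, Int. Math. Res. Not. (2019); arXiv:1604.02067.

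\bibitem{Hooley} C. Hooley, \emph{On the number of points on a complete intersection over a finite field}, with an appendix by N. M. Katz, J. Number Theory \textbf{38} (1991), 338--358.

\bibitem{Katz} N. M. Katz, \emph{Sums of Betti numbers in arbitrary characteristic}, Finite Fields Appl. \textbf{7} (2001), 29--44.

\bibitem{MPP} G. Matera, M. P\'erez and M. Privitelli, \emph{Explicit estimates for the number of rational points of singular complete intersections over a finite field}, J. Number Theory \textbf{158} (2016); arXiv:1412.7446.

\bibitem{Sawin} W. Sawin, \emph{Square-root cancellation for sums of factorization functions over short intervals in function fields}, Duke Math. J. \textbf{170} (2021), 997--1026; arXiv:1809.05137.

\bibitem{Survey} W. Sawin, \emph{Singularities and vanishing cycles in number theory over function fields}, arXiv:2005.09693.

\bibitem{WZ} D. Wan and D. Zhang, \emph{Betti number bounds for varieties and exponential sums}, arXiv:2501.12623.

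\end{thebibliography}

\end{document}
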